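\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title[A short proof for diffuse-extensive-amenability]{Inverted orbits, product test functions and a short proof that diffuse-extensive-amenability is equivalent to recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

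\begin{document}

\begin{abstract}
Garban proved that the wobbling group of a connected graph of bounded degree acts diffuse-extensively amenably exactly when the graph is recurrent. We give a short elementary proof. The large deviation estimate for inverted orbits, which is the difficult part, is derived from $ab\le(\frac{a+b}2)^2$ by a single induction. The same induction gives Garban's quantitative bound for the stirring process in the sharper form
\[
\E\bigl[(1-p)^{|O_n|}\bigr]\le\prod_{k=0}^n\bigl(1-p\,\P[T>k]\bigr),
\]
where $O_n$ is the inverted orbit and $T$ is the return time of one particle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wobbling groups and inverted orbits}
Let $G=(X,E)$ be a connected graph of bounded degree. Write $W_r(X)$ for the set of permutations of $X$ that move every vertex by graph distance at most $r$, with the topology of pointwise convergence. The union $W(X)$ of these sets is the \textbf{wobbling group}.

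The following notation makes sense on any countable set $X$. Fix a root $x_0\in X$, let $s_1,s_2,\ldots$ be independent random permutations of $X$ with a common law $\mu$, and put $\tau_0=\mathrm{Id}$ and $\tau_n=s_n\cdots s_1$. The \textbf{inverted orbit} of the root is
\[
O_n:=\{\tau_j^{-1}(x_0):0\le j\le n\}.
\]
We call $\mu$ \textbf{symmetric} if $s_1^{-1}$ also has law $\mu$. Consider the conditions
\begin{itemize}
\item[i)] for every $\epsilon>0$ and all large $n$, $\P[|O_n|\le\epsilon n]\ge e^{-\epsilon n}$;
\item[ii)] $\frac1n\log\E[2^{-|O_n|}]\to0$.
\end{itemize}
Juschenko, Matte Bon, Monod and de la Salle \cite{JMMS} showed that an action is \emph{extensively amenable} precisely when these conditions hold for all roots and all finitely supported symmetric laws. They also showed that extensive amenability of $W(\Z^d)\curvearrowright\Z^d$ for all $d$ would make the group of interval exchanges amenable. See \cite{Gouezel} for recent work on that group.

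\subsection{The walk of one particle}
For each $x$, the sequence $(\tau_n(x))_{n\ge0}$ is a Markov chain with kernel $P(x,y):=\P[s_1(x)=y]$. We write $\P_x$ for its law and $T$ for the first time $n\ge1$ at which it is at $x_0$. Set
\[
q_k:=\P_{x_0}[T>k],\qquad \gamma:=\P_{x_0}[T=\infty],\qquad\text{so that } q_k\downarrow\gamma .
\]

We recall how to decide whether $\gamma>0$. Let $C\ge0$ be a symmetric function on $X\times X$ whose rows are finitely supported, with sums $C(x)>0$. The \textbf{walk with conductances $C$} has kernel $C(x,y)/C(x)$. If $\mu$ is a symmetric law on $W_r(X)$, our chain is of this form, with $C=P$. The classical Dirichlet principle \cite[Chapter 2]{LP} states that
\[
C(x_0)\,\P_{x_0}[T=\infty]=\inf_\phi\cE_C(\phi),\qquad
\cE_C(\phi):=\sum_{\{x,y\}}C(x,y)\bigl(\phi(x)-\phi(y)\bigr)^2,
\]
where $\phi$ ranges over the finitely supported functions with $\phi(x_0)=1$.

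\begin{proposition}[Classical]\label{p.compare}
The walk with conductances $C$ has these properties.
\begin{itemize}
\item[a)] If $G$ is transient and $C\ge\delta>0$ on $E$, then $\P_{x_0}[T=\infty]>0$.
\item[b)] If $G$ is recurrent, $C\le1$, and $C(x,y)=0$ whenever $d_G(x,y)>r$, then $\P_{x_0}[T=\infty]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cE_G$ be the energy for unit conductances on $E$. In case a), $\cE_C\ge\delta\cE_G$. In case b), join each pair at distance at most $r$ by a geodesic and apply Cauchy--Schwarz along it. If balls of radius $r$ have at most $b$ vertices, each edge is used at most $b^2$ times, so $\cE_C\le rb^2\cE_G$.
\end{proof}

\subsection{Diffuse-extensive-amenability and the results proved here}

\begin{definition}[\cite{Garban}]
The action $W(X)\curvearrowright X$ is \textbf{diffuse-extensively amenable} if i) and ii) hold for every root, every $r\ge1$ and every symmetric Borel probability measure $\mu$ on $W_r(X)$.
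\end{definition}

Conditions i) and ii) are known to be equivalent. We shall not need this, since we check both in each direction.

\begin{theorem}[Garban \cite{Garban}]\label{t.char}
For a connected graph $G=(X,E)$ of bounded degree, diffuse-extensive-amenability of $W(X)\curvearrowright X$ is equivalent to recurrence of $G$.
\end{theorem}

The proof rests on the next estimate. A \emph{shuffle} exchanges the ends of each edge of a matching according to independent fair coins. Shuffles and stirring are defined in Section~\ref{s.models}.

\begin{theorem}\label{t.bound}
Let $X$ be countable. Suppose that $\mu$ is the law of a finite product of independent shuffles, or of a stirring process at time $1$. Then for all $n\ge0$ and all real $p\le1$,
\begin{equation}\label{e.bound}
\E\bigl[(1-p)^{|O_n|}\bigr]\le\prod_{k=0}^n(1-pq_k).
\end{equation}
\end{theorem}

For $p\in[0,1]$ the right side is at most $(1-p\gamma)^{n+1}\le e^{-p(n+1)\gamma}$. The last expression is the bound obtained in \cite{Garban}. We also recover the lattice theorem of that paper, with range $5$ in place of $\lceil3\sqrt d\,\rceil$.

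\begin{corollary}\label{c.lattice}
For every $d\ge3$ there is a symmetric law on $W_5(\Z^d)$ with $\gamma>0$ and
\[
2^{-\gamma n+o(n)}\le\E\bigl[2^{-|O_n|}\bigr]\le e^{-\gamma(n+1)/2}.
\]
\end{corollary}

\subsection{Relation to earlier work}
The only earlier proof of the transient case that we know is Garban's. It reads $\E[2^{-|O_n|}]$ as the probability that a random marking is empty, and approximates the marking by attaching an $N$-site reservoir to the root. A stochastic domination argument controls the approximation. The resulting time-inhomogeneous exclusion process is compared with independent walks by Liggett's inequality, their escape probabilities are estimated, and $N$ is sent to infinity. Arratia \cite{Arratia} had earlier obtained large deviation bounds by applying Liggett's inequality to an auxiliary process.

Our contribution is the induction of Section~\ref{ss.induction}, which replaces this whole construction. The point is that inserting a particle at the root changes only one factor of a product test function. For Theorem~\ref{t.char}, continuous time disappears as well, and the only correlation inequality left is $ab\le(\frac{a+b}2)^2$. The other ingredients have the following origins.
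\begin{enumerate}
\item The sets $\tau_n(O_n)$, the formula for $\E|O_n|$ and the argument in the recurrent case come from \cite[Section 4]{JMMS}.
\item Splitting $E$ into matchings and using them in palindromic order is Garban's idea. He runs a stirring process on each matching, where we toss coins.
\item For stirring, Lemma~\ref{l.step} is the product-function case of Liggett's inequality \cite[Proposition VIII.1.7]{Liggett}, and we reprove it by his method. For matchings, a closely related inequality is in \cite[Section 4.1]{SS}. Much stronger negative dependence is known \cite{BBL}, but is not used here.
\item Product test functions built from hitting probabilities were used for the exclusion process by Asselah and Dai Pra \cite{AD}.
\end{enumerate}

\smallskip
\noindent\emph{Organization.}
Section~\ref{s.models} defines the random permutations and computes $\E|O_n|$. Section~\ref{s.proof} proves Theorem~\ref{t.bound}, and Section~\ref{s.char} deduces the other two results. A reader who wants only Theorem~\ref{t.char} can skip everything about stirring.

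\section{Shuffles, stirring and their inverted orbits}\label{s.models}

\subsection{Two kinds of random permutations}

\begin{definition}
Let $M$ be a matching of $X$, that is, a family of disjoint pairs. The \textbf{shuffle} of $M$ is the random involution that exchanges each pair of $M$ independently with probability $1/2$ and fixes all other points.
\end{definition}

\begin{definition}
Let $c\ge0$ be symmetric on $X\times X$, with $\sup_x\sum_yc(x,y)<\infty$. In the \textbf{stirring process} $(\sigma_t)_{t\ge0}$, the contents of each pair $\{x,y\}$ are exchanged at the times of an independent Poisson process of rate $c(x,y)$, and $\sigma_t(x)$ is the position of the particle that started at $x$.
\end{definition}

For finite $A$, the set $\sigma_t(A)$ is then a Markov chain on the subsets of size $|A|$, with bounded generator
\[
\cL F(A)=\sum_{x\in A,\ y\notin A}c(x,y)\bigl[F\bigl((A\setminus\{x\})\cup\{y\}\bigr)-F(A)\bigr];
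\]
see \cite[Chapter VIII]{Liggett} for the construction. For one particle the generator is $Lf(x)=\sum_yc(x,y)(f(y)-f(x))$. At integer times, stirring is the random walk $(\tau_n)$ whose steps have the law of $\sigma_1$, and $P=e^L$.

\subsection{The mean size of the inverted orbit}
Let $\mu$ be arbitrary, and count each point of $O_n$ at its last visit to $x_0$ up to time $n$. The particle at $x_0$ at time $j$ makes its last visit then if and only if $s_l\cdots s_{j+1}(x_0)\ne x_0$ for all $j<l\le n$. This has probability $q_{n-j}$, so
\begin{equation}\label{e.mean}
\E|O_n|=\sum_{k=0}^nq_k=\gamma n+o(n).
\end{equation}
By Jensen's inequality,
\begin{equation}\label{e.jensen}
\E\bigl[2^{-|O_n|}\bigr]\ge2^{-\gamma n+o(n)}.
\end{equation}
The right side of \eqref{e.bound} is the value that the left side would have if these $n+1$ last-visit events were independent.

\section{Proof of the product bound on inverted orbits}\label{s.proof}

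\subsection{A one-step inequality}
For a function $f$ on $X$ and a finite set $A\subset X$, write
\[
f^A:=\prod_{x\in A}f(x).
\]

\begin{lemma}\label{l.step}
Let $s$ have one of the laws in Theorem~\ref{t.bound}, and let $Pf(x)=\E[f(s(x))]$. For every bounded $f\ge0$ and every finite $A$,
\begin{equation}\label{e.step}
\E\bigl[f^{s(A)}\bigr]\le(Pf)^A .
\end{equation}
\end{lemma}

\begin{proof}[Proof for products of shuffles]
For the shuffle of a matching $M$, both sides factor over the pairs of $M$ and the unmatched points. The factors agree, except for a pair $\{x,y\}\in M$ contained in $A$. Such a pair contributes $f(x)f(y)$ on the left and $\bigl(\frac{f(x)+f(y)}2\bigr)^2$ on the right, so \eqref{e.step} holds.

If $s$ and $s'$ are independent and satisfy \eqref{e.step} with kernels $P$ and $P'$, then $s's$ has kernel $PP'$, and
\[
\E\bigl[f^{s's(A)}\bigr]\le\E\bigl[(P'f)^{s(A)}\bigr]\le(PP'f)^A.\qedhere
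\]
\end{proof}

\begin{proof}[Proof for stirring]
Put $u_t=e^{tL}f\ge0$ and $F_t(A)=u_t^A$, on sets $A$ of a fixed size. By the product rule,
\[
\partial_tF_t(A)=\sum_{x\in A}\sum_{y\in X}c(x,y)\bigl(u_t(y)-u_t(x)\bigr)\,u_t^{A\setminus\{x\}}.
\]
The terms with $y\notin A$ add up to $\cL F_t(A)$. Grouping $(x,y)$ with $(y,x)$ in the others gives
\[
(\partial_t-\cL)F_t(A)=\sum_{\{x,y\}\subset A}c(x,y)\bigl(u_t(x)-u_t(y)\bigr)^2\,u_t^{A\setminus\{x,y\}}\ge0.
\]
Both generators are bounded, so we may differentiate in the supremum norm to get $\partial_t(e^{(1-t)\cL}F_t)=e^{(1-t)\cL}(\partial_t-\cL)F_t\ge0$ on $[0,1]$. Hence $e^{\cL}F_0\le F_1$, which is \eqref{e.step}.
\end{proof}

\subsection{Induction on the test function}\label{ss.induction}
The following argument works for every law that satisfies \eqref{e.step}.

\begin{proof}[Proof of Theorem~\ref{t.bound}]
The sets $A_j:=\tau_j(O_j)$ have size $|O_j|$ and satisfy
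\[
A_0=\{x_0\},\qquad A_j=s_j(A_{j-1})\cup\{x_0\},
\]
with $s_j$ independent of $A_{j-1}$. Define bounded nonnegative functions
\[
f_k(x):=1-p\,\P_x[T>k],\qquad g_k(x):=1-p\,\mathbf 1_{x\ne x_0}\,\P_x[T>k].
\]
Then $f_0\equiv1-p$, and conditioning on the first step of the walk gives $Pg_k=f_{k+1}$. Since $g_k$ is $f_k$ with its value at $x_0$ replaced by $1$, we have
\[
f_k^{B\cup\{x_0\}}=(1-pq_k)\,g_k^B
\]
for every finite $B$, whether or not it contains $x_0$. Applying \eqref{e.step} conditionally on $A_{j-1}$ therefore yields
\[
\E\bigl[f_k^{A_j}\bigr]=(1-pq_k)\,\E\bigl[g_k^{s_j(A_{j-1})}\bigr]\le(1-pq_k)\,\E\bigl[f_{k+1}^{A_{j-1}}\bigr].
\]
Use this for $(k,j)=(0,n),(1,n-1),\ldots,(n-1,1)$. The chain begins with $f_0^{A_n}=(1-p)^{|O_n|}$ and ends with $f_n^{A_0}=1-pq_n$, which proves \eqref{e.bound}.
\end{proof}

\begin{remark}
The rates $c$ need not have finite range. Thus the theorem also covers the transient long-range stirring processes on $\Z$ and $\Z^2$ considered in \cite{Garban}. Negative values of $p$, which are not treated there, give Chernoff bounds for the upper tail of $|O_n|$.
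\end{remark}

\section{Edge colourings and the proof of the characterization}\label{s.char}

\subsection{Graphs of bounded degree}

\begin{proof}[Proof of Theorem~\ref{t.char}]
Suppose that $G$ is recurrent, and let $\mu$ be a symmetric law on $W_r(X)$. Proposition~\ref{p.compare}\,b), with $C=P$, gives $\gamma=0$ for every root. Then i) follows from \eqref{e.mean} and Markov's inequality, and ii) follows from \eqref{e.jensen}.

Suppose that $G$ is transient, with degrees at most $h$. Each edge meets at most $2h-2$ others, so greedy colouring splits $E$ into matchings $M_1,\ldots,M_m$ with $m\le2h-1$. Let $\xi_i$ and $\xi_i'$ be shuffles of $M_i$, all independent, and let $\mu$ be the law of
\begin{equation}\label{e.palindrome}
s:=\xi_1'\cdots\xi_{m-1}'\,\xi_m\,\xi_{m-1}\cdots\xi_1\in W_{2m-1}(X).
\end{equation}
This is a Borel law, because $s$ depends continuously on the coins. It is symmetric, because inverting $s$ just reverses the order of its factors. Each factor fixes a given vertex with probability at least $1/2$, and $\xi_i$ sends $x$ to $y$ with probability $1/2$ when $\{x,y\}\in M_i$. So $P\ge2^{-(2m-1)}$ on $E$, and $\gamma>0$ by Proposition~\ref{p.compare}\,a).

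Theorem~\ref{t.bound} with $p=1/2$ now gives
\begin{equation}\label{e.decay}
\E\bigl[2^{-|O_n|}\bigr]\le e^{-\gamma(n+1)/2},
\end{equation}
so ii) fails. Condition i) fails too: for $\epsilon=\gamma/4$, Markov's inequality gives
\[
\P[|O_n|\le\epsilon n]\le2^{\epsilon n}e^{-2\epsilon(n+1)}<e^{-\epsilon n}.\qedhere
\]
\end{proof}

\subsection{Range five on $\Z^d$}

\begin{proof}[Proof of Corollary~\ref{c.lattice}]
Split the edges of $\Z^{d-1}$, by direction and parity, into $2d-2$ matchings $N_j$, indexed by $j$ modulo $2d-2$. Let $H$ be the spanning subgraph of $\Z\times\Z^{d-1}$ that contains all edges in the first direction and, in each hyperplane $\{j\}\times\Z^{d-1}$, the edges of $N_j$. It is a union of three matchings: two in the first direction, and one consisting of all its other edges.

Neighbours in $\Z^d$ are at distance at most $2d-1$ in $H$. Indeed, a missing edge is bypassed by taking at most $d-1$ steps to a hyperplane where its copy is present, crossing it, and coming back. So $H$ is connected. If $H$ were recurrent, Proposition~\ref{p.compare}\,b), applied to $H$ with $C$ the adjacency matrix of $\Z^d$, would make $\Z^d$ recurrent. As $d\ge3$, the graph $H$ is transient.

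The construction \eqref{e.palindrome} on $H$, with $m=3$, gives a symmetric law on $W_5(\Z^d)$ with $\gamma>0$. The two bounds are \eqref{e.jensen} and \eqref{e.decay}.
\end{proof}

\section{Conclusion and an open question}

For every law satisfying \eqref{e.step}, transience of one particle makes sublinear inverted orbits exponentially unlikely. This does not settle the following question, to which Garban conjectured a negative answer.

\begin{question}[See \cite{Garban}]
Is $W(\Z^d)\curvearrowright\Z^d$ extensively amenable for $d\ge3$?
\end{question}

In fact, no finitely supported symmetric law with $\gamma>0$ satisfies \eqref{e.step}. To see this, take $f:X\to[0,1]$ injective and $|A|=2$. The centred versions of the variables $f(s(x))$ then have pairwise nonpositive inner products in a finite-dimensional space, so only finitely many of them are nonzero. Thus $s(x)$ is deterministic for all but finitely many $x$. Since $P$ is symmetric, the walk is confined to a finite set and $\gamma=0$. A proof of the conjecture would therefore need a substitute for \eqref{e.step}.

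\end{document}
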